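\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\allowdisplaybreaks

\title{The Fairness--Charity Tradeoff in Connected Graph Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how evenly the nodes of a connected graph can be divided into $n$ connected parts when up to $d$ nodes may be set aside as charity and used by all parts as connectors.
Caragiannis, Micha, and Shah conjectured that the ratio between the largest and smallest part can be made at most $2$ when $d=n-1$, and $O(n/d)$ when $d$ is smaller.
We prove both conjectures.
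Moreover, we show that for all $1\le d\le n-1$, the optimal worst-case ratio is
\[
\frac{2n}{d}-3\left(\frac{2n(d+1)}{d^2}\right)^{1/3}+O(1).
\]
We also determine, up to an additive $2n$, how much charity is needed for each ratio below $2$.
All of our upper bounds are attained by polynomial-time algorithms.
\end{abstract}

\section{Introduction}

When offices are assigned to research groups or plots of land to families, each recipient would like her share to be contiguous.
A standard model for such problems places the items on the nodes of a graph and requires every agent to receive a connected subgraph \citep{BouveretCeEl17}.
This requirement can destroy fairness even if all items are identical.
For instance, in any division of a star into $n$ connected parts, all but one of the agents receive a single leaf.

\citet{CaragiannisMiSh22} proposed to overcome this obstacle through \emph{charity}.
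Up to $d$ of the $m$ nodes are excluded from the division, and any agent may pass through them, much as neighbors share a corridor or a public square.
A partition is \emph{$\alpha$-balanced} if its largest part is at most $\alpha$ times as large as its smallest part.
For $d=n-1$, these authors showed that no ratio below $2$ can be guaranteed and that $2$ is attainable for two or three agents.
For general $n$, they gave algorithms with ratios $4$, $3+O(n/m)$, and $2+O(n^2/m)$, and they conjectured that $2$ is always attainable.

Much less is known when charity is scarce.
For $d<n-1$, Caragiannis et al.\ proved lower bounds of $3$ and of order $n/d$, and conjectured that a ratio of $O(n/d)$ can be achieved.
Their upper bound in this range is $O(n^2)$, using a single exclusion.
In this paper, we settle both conjectures and find the optimal ratio up to an additive constant.

\subsection{Our Results}

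In Section~\ref{sec:two}, we show that every connected graph admits a $2$-balanced partition with at most $n-1$ excluded nodes.
This proves the first conjecture, and also gives every agent the optimal fraction $1/(2n-1)$ of the allocated nodes.
The algorithm passes a deficit along a path from a small part to a largest part, a technique due to \citet{ChuWuWa10}; we follow its form in \citet{YuenSu23}.
In those papers a shared node carries no value.
What we add is an analysis for nodes that lose their value when they become shared and regain it when they cease to be.

Our main technical contribution is in Section~\ref{sec:few}, where $d$ may be smaller than $n-1$.
We first give a simple algorithm with ratio at most $2\lceil (n-1)/d\rceil$, which proves the second conjecture.
For $(n-1)/2\le d\le n-2$ its ratio is $3+O(n/m)$, matching the known lower bound as $m$ grows.
The algorithm cuts a spanning tree at edges, which costs no charity, and decides which nodes to exclude only at the end.
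We then refine it and construct a matching family of trees.
The second-order term of the resulting bound comes from trees whose legs have many slightly different lengths, so that every candidate for the smallest part size meets its own obstruction.

Finally, in Section~\ref{sec:more}, we show that a ratio $\alpha\in[1,2]$ requires a charity of $(2-\alpha)\frac{n-1}{2n-1}\,m$ nodes in the worst case, up to an additive $2n$.
Table~\ref{tab:summary} collects our bounds.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Charity} & \textbf{Ratio} & \textbf{Tightness}\\
\midrule
$d=n-1$ & $2$ (Thm.~\ref{thm:two}) & exact\\[1ex]
$\frac{n-1}{2}\le d\le n-2$ & $3+O(n/m)$ (Thm.~\ref{thm:simple}) & exact as $m\to\infty$\\[1ex]
$1\le d\le n-1$ & $\frac{2n}{d}-3\big(\frac{2n(d+1)}{d^2}\big)^{1/3}+O(1)$ (Thms.~\ref{thm:upper}, \ref{thm:lower}) & up to $O(1)$\\[1ex]
$d=\delta m$, $0<\delta\le\frac{n-1}{2n-1}$ & $2-\frac{2n-1}{n-1}\,\delta+O(n/m)$ (Thm.~\ref{thm:more}) & exact as $m\to\infty$\\
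\bottomrule
\end{tabular}
\caption{Guarantees for $n$ agents, $m$ nodes, and at most $d$ exclusions.}\label{tab:summary}
\end{table}

\subsection{Further Related Work}

Without charity, connected fair division depends heavily on the graph.
Envy-freeness up to one item is attainable on paths \citep{BiloCaFl22,Igarashi23} and, for common valuations, on certain graphs with no Hamiltonian path \citep{BousquetCoTo26}.
Other guarantees are expressed in terms of connectivity \citep{BeiIgLu22} or forbidden induced stars \citep{BorndorferCaIs21}.
Donating items has also proved useful in fair division without connectivity constraints \citep{ChaudhuryKaMe21}.

The closest results concern the division of \emph{edges}.
\citet{WuWaKu07} showed that the edges of a tree can be partitioned into $n$ subtrees with ratio $3$, and \citet{ChuWuWa10} improved this to $2$.
For divisible edges, \citet{BeiSu21} found the optimal approximation of proportionality, and \citet{YuenSu23} gave an efficient algorithm with ratio $2+\epsilon$ under identical valuations.
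These results do not imply the first conjecture, since many of the shared nodes may have to be removed from the same part.
They also place no limit on the number of shared nodes.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a connected graph with node set $V$, where $m=|V|\ge n\ge2$.
A \emph{$d$-pseudo $n$-partition} is a partition $(V_1,\dots,V_n,R)$ of $V$ in which the \emph{parts} $V_i$ are nonempty and $|R|\le d$.
The nodes in $R$ are \emph{excluded}.
The partition is \emph{connected} if for each $i$, there is a set $R_i\subseteq R$ such that $V_i\cup R_i$ induces a connected subgraph.
For brevity, we call a connected $d$-pseudo $n$-partition a \emph{$d$-partition}.
Its \emph{ratio} is $\max_i|V_i|/\min_i|V_i|$, and it is \emph{$\alpha$-balanced} if this ratio is at most $\alpha$.
We write $\alpha(n,d)$ for the supremum, over all $G$, of the smallest ratio of a $d$-partition of $G$.

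A $d$-partition of a spanning tree is also a $d$-partition of $G$, so all of our algorithms work on a fixed spanning tree $T$.
We write $z^+=\max\{z,0\}$.

Our first lemma is a standard way of splitting a tree.
Versions of it appear in \citet{WuWaKu07} and \citet{BeiSu21}, and one with a prescribed root appears in \citet{YuenSu23}.

\begin{lem}\label{lem:divide}
Let $t$ be a positive integer, $U$ a tree with more than $t$ marked nodes, and $r$ a node of $U$.
One can find in polynomial time two edge-disjoint subtrees $X$ and $Y$ that cover the nodes of $U$, such that $r\in Y$ and the number of marked nodes in $X\setminus Y$ is between $t$ and $\max\{t,2t-2\}$.
\end{lem}

\begin{proof}
Root $U$ at $r$, and let $v$ be a lowest node whose subtree has at least $t$ marked nodes.
The subtree of each child of $v$ has at most $t-1$ marked nodes.
If these subtrees have at least $t$ marked nodes in total, collect them one by one until at least $t$, and hence at most $2t-2$, marked nodes have been collected.
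Let $X$ consist of $v$ and the collected subtrees, and obtain $Y$ from $U$ by deleting the collected subtrees.
Otherwise, the subtree of $v$ has exactly $t$ marked nodes, so $v\ne r$.
Let $X$ be this subtree and $Y$ the rest of $U$.
\end{proof}

Our lower bounds use \emph{hub trees}.
Such a tree consists of a path of nodes called \emph{hubs}, together with further paths called \emph{legs}, each joined at one end to a hub.
A part is a \emph{tip} if it is contained in a single leg.

\begin{lem}\label{lem:legs}
In any $d$-partition of a hub tree, each leg meets at most one part that is not a tip.
If the hub of the leg is not excluded, then this part contains the hub.
\end{lem}

\begin{proof}
Suppose that $V_i$ has nodes both inside and outside a leg $L$.
The connected set $V_i\cup R_i$ contains the hub of $L$, as well as the non-excluded node of $L$ closest to the hub.
The latter node belongs to $V_i$, and so does the hub unless it is excluded.
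\end{proof}

The next example is essentially the one used by \citet{BeiSu21} and \citet{CaragiannisMiSh22}.
Letting $\ell\to\infty$, it shows that $\alpha(n,d)\ge2$ for every fixed $d$.

\begin{prop}\label{prop:spider}
In the tree with one hub and $2n-1$ legs of $\ell$ nodes each, every $\alpha$-balanced $d$-partition satisfies $d\ge(2-\alpha)(n-1)\ell+1$.
\end{prop}

\begin{proof}
Suppose that there is no tip.
By Lemma~\ref{lem:legs}, the hub must be excluded, as otherwise every part would contain it.
But then every part meets two legs that no other part meets, which requires $2n$ legs.
Hence some part has at most $\ell$ nodes, and $(2n-1)\ell+1-d\le\ell+(n-1)\alpha\ell$.
\end{proof}

\section{Excluding \texorpdfstring{$n-1$}{n-1} Nodes}\label{sec:two}

In this section, we attain the ratio $2$ with $n-1$ exclusions.
If $m<2n$, we can give one node to each agent and exclude the rest, so assume that $m\ge2n$.

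A \emph{split} is a list of $n$ pairwise edge-disjoint subtrees of $T$ that together contain every node.
A node is \emph{shared} if it lies in at least two members of the list.
The \emph{size} $s(P)$ of a member $P$ is the number of its nodes that are not shared.

A split has at most $n-1$ shared nodes.
To see this, root $T$ and fix a member $P_0$ containing the root.
At most one member contains the edge from a given node to its parent, so every shared node is the highest node of some member other than $P_0$.
Thus, if all sizes are positive, excluding the shared nodes yields an $(n-1)$-partition whose parts have exactly these sizes.

Call an edge of $T$ \emph{free} if it belongs to no member.
Two members are \emph{adjacent} if they have a common node or are joined by a free edge.
Since $T$ is connected, so is the resulting adjacency graph.

We now describe the algorithm, \textsc{Rebalance}.
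It starts with the split consisting of $T$ and $n-1$ copies of a single node.
Given the current split, let $M$ be the maximum size and let $t=\lceil M/2\rceil$.
At least $n+1$ nodes are not shared, so $M\ge2$, and therefore $\max\{t,2t-2\}\le M-1$.
A member is \emph{large} if its size is $M$, and \emph{small} if its size is less than $t$.
If no member is small, the algorithm stops.

Otherwise, let $P_1,\dots,P_k$ be a shortest path in the adjacency graph from the set of small members to the set of large members.
Let $U$ be the subtree formed by $P_1$, $P_2$, and the free edge joining them if there is one.
Mark the nodes of $U$ that lie in no other member, and let $u$ be their number.
Two edge-disjoint subtrees of a tree have at most one common node, so
\begin{equation}\label{eq:marks}
s(P_2)\le u\le s(P_1)+s(P_2)+1\le s(P_2)+t.
\end{equation}
The algorithm performs one of the following updates and repeats.
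\begin{itemize}
\item \textbf{Case 1: $u<M$.}
Then $k>2$ by \eqref{eq:marks}.
Replace $P_1$ and $P_2$ by $U$.
Apply Lemma~\ref{lem:divide} with threshold $t$ to $P_k$, with its unshared nodes marked and any root, and replace $P_k$ by the two resulting subtrees.
\item \textbf{Case 2: $u\ge M$.}
If $k>2$, let $r$ be the node of $P_2$ that lies in $P_3$ or on the free edge to $P_3$.
If $k=2$, let $r$ be any node of $P_2$.
Apply Lemma~\ref{lem:divide} to $U$ with threshold $t$ and root $r$, and replace $P_1$ and $P_2$ by $X$ and $Y$.
\end{itemize}

\begin{thm}\label{thm:two}
Every connected graph with at least $n$ nodes has a $2$-balanced $(n-1)$-partition, and one can be computed in polynomial time.
Hence $\alpha(n,n-1)=2$.
\end{thm}

\begin{proof}
When \textsc{Rebalance} stops, all sizes lie in $[M/2,M]$, so it suffices to bound the number of updates.
Each update produces a split.
The new members cover the same nodes as those they replace, so the sizes of all other members are unchanged.
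Let $a$ and $b$ be the numbers of large and small members.
We claim that $(M,a,b,k)$ decreases lexicographically with each update, unless the algorithm then stops.

In Case 1, a large member disappears, and the three new members have sizes at most $u$, $M-1$, and $M-t$.
These are all less than $M$, so $(M,a)$ decreases.

In Case 2, we have $t\le s(X)\le M-1$, so $X$ is neither small nor large.
By \eqref{eq:marks}, $s(Y)\le u-t\le s(P_2)$.
If $k=2$, then either $s(Y)<M$ and $(M,a)$ decreases, or $s(Y)=M$ and $b$ decreases while $(M,a)$ stays the same.
If $k>2$, then $P_2$ is neither small nor large, so $(M,a)$ stays the same, and $b$ decreases unless $Y$ is small.

Finally, suppose that $k>2$ and $Y$ is small, so that $b$ is unchanged.
The only free edge that can cease to be free has an endpoint in $P_1$ and the other in $P_2$.
As the path is shortest, none of $P_3,\dots,P_k$ meets $P_1$, so this edge was not used by the path $P_2,\dots,P_k$.
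Since $r\in Y$, the sequence $Y,P_3,\dots,P_k$ is a path in the new adjacency graph, and $k$ decreases.

The claim gives a bound of $O(mn^3)$ updates.
The lower bound on $\alpha(n,n-1)$ follows from Proposition~\ref{prop:spider}.
\end{proof}

In a $2$-balanced partition, every part has at least $(m-|R|)/(2n-1)$ nodes.
Theorem~\ref{thm:two} therefore also gives the $(2-1/n)$-proportionality that \citet{CaragiannisMiSh22} asked for.

\section{Excluding Fewer Nodes}\label{sec:few}

We now turn to $1\le d\le n-1$.
Both algorithms in this section run the same refinement process, with different stopping rules.

A \emph{block} is the node set of a subtree of $T$.
The \emph{center} of a block $B$ is a node whose deletion minimizes the size of the largest remaining component, with ties broken by a fixed rule.
These components are the \emph{branches} of $B$, and it is well known that each has at most $|B|/2$ nodes.
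To \emph{open} a block means to exclude its center and divide its branches into groups.
Each group is connected through the center, so it can serve as a part.

Let $\Theta$ be the set of fractions in $[1,m]$ with denominator at most $m$.
A \emph{state} $(t,\D)$ consists of $t\in\Theta$ and a partition $\D$ of $V$ into blocks, such that
\begin{center}
every block has at least $t$ nodes, and every branch has at most $t$ nodes.
\end{center}
The process starts from $(m,\{V\})$ and repeats the following steps.
\begin{itemize}
\item \textbf{Cutting.} If a block $B$ has a branch $L$ with exactly $t$ nodes, replace $B$ by $L$ and $B\setminus L$.
\item \textbf{Lowering.} If there is no such branch and $t>1$, replace $t$ by the next smaller element of $\Theta$.
\end{itemize}
Cutting yields a state because $|B\setminus L|\ge|L|=t$, and deleting the old center from $B\setminus L$ leaves components with at most $t$ nodes.
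Lowering yields a state because $\Theta$ contains $1,\dots,m$.
After $O(m^3)$ steps, the process ends with $t=1$ and $m$ singleton blocks.

\subsection{A Ratio of \texorpdfstring{$2\lceil (n-1)/d\rceil$}{2 ceil((n-1)/d)}}

Our first algorithm stops the process once opening the $d$ largest blocks is certain to produce enough parts.
For a block $B$, let $p_t(B)$ be the largest integer $j$ such that $j=1$ or $|B|-1\ge(2j-1)t$.
Define
\[
\Phi(t,\D)=|\D|+\sum_{B}\big(p_t(B)-1\big),
\]
where the sum runs over the $d$ largest blocks (or over all blocks if there are fewer than $d$).

\begin{thm}\label{thm:simple}
Let $1\le d\le n-2$ and $q=\lceil (n-1)/d\rceil$.
One can compute in polynomial time a $d$-partition such that
\[
\max_i|V_i|\le(2q-1)\min_i|V_i|+1.
\]
In particular, its ratio is at most $2q$, and at most $3+O(n/m)$ if $d\ge(n-1)/2$.
\end{thm}

\begin{proof}
Initially $\Phi=1$, and at the end of the process $\Phi\ge m\ge n$.
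Let $(t,\D)$ be the first state with $\Phi\ge n$, and let $(t',\D')$ be the preceding state.
For any block $B$ and positive integer $j$,
\begin{equation}\label{eq:grid}
|B|-1>jt\quad\Longrightarrow\quad|B|-1\ge jt',
\end{equation}
since $(|B|-1)/j$ is then an element of $\Theta$ larger than $t$.

First, at most $d$ blocks of $\D$ have more than $(2q-1)t+1$ nodes.
Indeed, a cutting step creates a block of only $t$ nodes, so such blocks are contained in distinct blocks of $\D'$.
By \eqref{eq:grid}, the latter have $p_{t'}\ge q$.
If there were $d+1$ of them, we would have $\Phi(t',\D')\ge(d+1)+d(q-1)\ge n$, a contradiction.

Next, we choose for each of the $d$ largest blocks an integer $j_B$ such that
\[
1\le j_B\le p_t(B),\qquad |B|-1\le(2j_B+1)t,\qquad |\D|+\sum_B(j_B-1)=n.
\]
If the last step was a cutting step, it increased $\Phi$ by at most $1$, so we can take $j_B=p_t(B)$.
If it was a lowering step, then $\Phi(t',\D)<n\le\Phi(t,\D)$, so suitable integers $j_B\in[p_{t'}(B),p_t(B)]$ give the required total.
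The middle condition follows from \eqref{eq:grid} and the maximality of $p_{t'}(B)$.

Open each block with $j=j_B\ge2$.
Fill $j-1$ groups with branches, closing each group as soon as it has at least $t$ nodes, and put the remaining branches in the last group.
The first $j-1$ groups have fewer than $2t$ nodes each, so the last has at least $t$.
While the last group has more than $3t$ nodes, the others have fewer than $2(j-1)t$ in total, so one of them has fewer than $2t$; move a branch from the last group to this one.
At the end, all $j$ groups have between $t$ and $3t$ nodes.

Every unopened block becomes one part.
It has at least $t$ and at most $\max\{3t,(2q-1)t\}+1$ nodes.
Since $q\ge2$, this proves the inequality.
If $d\ge(n-1)/2$, then $q=2$ and the smallest part has $\Omega(m/n)$ nodes, which gives the last claim.
\end{proof}

\subsection{The Optimal Ratio up to an Additive Constant}\label{subsec:upper}

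Throughout the rest of this section, let
\[
\rho=\frac nd\qquad\text{and}\qquad\Lambda=\left(\frac{2n(d+1)}{d^2}\right)^{1/3}.
\]
Note that $\Lambda^3/4\le\rho<\Lambda^3/2$.

\begin{thm}\label{thm:upper}
There is an absolute constant $C_0$ such that for all $1\le d\le n-1$, one can compute in polynomial time a $d$-partition with ratio at most $2\rho-3\Lambda+C_0$.
\end{thm}

Theorem~\ref{thm:simple} leaves each unopened block intact.
To improve on it, we allow parts slightly smaller than $t$, so that an oversized block can shed its largest branches without using charity.
This fails for a block whose branches are just below the new threshold.
We will show that some threshold leaves at most $d$ such blocks, and that shedding branches at this threshold does not create more than $n$ parts.

Let $\beta=2\rho-3\Lambda+C$, where $C\ge15$ is an absolute constant to be fixed at the end.
If $\rho$ is bounded by a constant, Theorems~\ref{thm:two} and~\ref{thm:simple} suffice.
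We therefore assume that $\rho$ is sufficiently large in terms of $C$; in particular, $20\le\rho\le\beta\le2\rho$.
The constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ below do not depend on $C$.

In a state $(t,\D)$, define the \emph{weight} and the \emph{load} of a block $B$ by
\[
w(B)=\frac{|B|}{t}\qquad\text{and}\qquad\kappa(B)=\sum_{L\text{ a branch of }B}\min\left\{1,\frac{4|L|}{3t}\right\}.
\]
The \emph{top blocks} are the $d$ blocks of highest load (or all blocks if there are fewer than $d$).
Let
\[
\Psi(t,\D)=|\D|+\sum_{B\text{ top}}\left(\frac{\kappa(B)}2-4\right)^+.
\]

\begin{lem}\label{lem:stop}
The refinement process reaches a state with $n\le\Psi<n+1$.
\end{lem}

\begin{proof}
Initially $\Psi=1$, and at the end $\Psi\ge m\ge n$, so it suffices to show that a step increases $\Psi$ by at most $1$.
A lowering step reduces $t$ by at most $1/m$ and keeps $t\ge1$.
It therefore increases the total load by at most $4/3$, and $\Psi$ by at most $2/3$.

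Consider a cutting step on $B$, which increases $|\D|$ by $1$.
A block with at most $3t$ nodes has load at most $4$ and contributes nothing to the sum in $\Psi$.
This applies to $L$, and also to $B\setminus L$ if $|B|\le3t$.
If $|B|>3t$, deleting any node other than the old center from $B\setminus L$ leaves a component with more than $t$ nodes.
Hence the center is unchanged and the load decreases.
In both cases the sum does not increase.
\end{proof}

We fix this state from now on.
For $\sigma\in[3/4,1]$, call a part \emph{$\sigma$-admissible} if it has between $\sigma t$ and $\beta\sigma t$ nodes.
A branch is \emph{$\sigma$-long} if it has at least $\sigma t$ nodes, and \emph{$\sigma$-short} otherwise.
Let $x_\sigma(B)$ be the number of $\sigma$-long branches of $B$.
We say that $B$ is \emph{$\sigma$-stuck} if its center and its $\sigma$-short branches have more than $\beta\sigma t$ nodes in total.

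\begin{lem}\label{lem:block}
Let $\sigma\in[3/4,1]$, and let $\Z\subseteq\D$ be a set of blocks of load at least $4$ that includes all $\sigma$-stuck blocks.
Each block $B$ has integers $\lo(B)\le\hi(B)$ such that, for every integer $j\in[\lo(B),\hi(B)]$, it can be divided into $j$ parts that are $\sigma$-admissible, with its center excluded if $B\in\Z$ and with no exclusion otherwise.
Moreover:
\begin{itemize}
\item[(a)] $\lo(B)\le3+(w(B)-\beta\sigma)^+/\sigma$, and $\lo(B)=1$ if $w(B)\le\beta\sigma$;
\item[(b)] if $B\notin\Z$, then $\hi(B)\ge\max\{1,x_\sigma(B)\}$;
\item[(c)] if $B\in\Z$, then $\lo(B)\le1+2w(B)/(\beta\sigma)$ and $\hi(B)\ge(\kappa(B)+x_\sigma(B)-3)/2$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $B\notin\Z$.
Detach the long branches one at a time, making each a part.
Since $B$ is not stuck, the remainder has at most $\beta\sigma t$ nodes after at most $\lceil(w(B)-\beta\sigma)^+/\sigma\rceil$ detachments.
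When this first happens, the remainder is either all of $B$ or has more than $\beta\sigma t-t$ nodes, so it is admissible.
It stays admissible under further detachments as long as it retains a long branch.
This proves (a) and (b).

Now let $B\in\Z$, and open it.
Each long branch has load $1$ and forms a group by itself.
Pair up the short branches that have at least $t/2$ nodes.
Collect the branches with fewer than $t/2$ nodes greedily into groups of at least $t$ and fewer than $3t/2$ nodes.
Each group of short branches has load at most $2$ and between $t$ and $2t$ nodes.
The leftover branches have fewer than $2t$ nodes and load less than $1+4/3<3$.
Thus there are at least
\[
x_\sigma(B)+\frac{\kappa(B)-x_\sigma(B)-3}{2}>0
\]
groups.
Add the leftover branches to one of them.
All groups are admissible, as $4t\le\beta\sigma t$, and we let $\hi(B)$ be their number.

Finally, merge two groups at a time for as long as some union has at most $\beta\sigma t$ nodes, and let $\lo(B)$ be the final number of groups.
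If $w(B)\le\beta\sigma$, this number is $1$.
In any case, at most one final group has at most $\beta\sigma t/2$ nodes.
This gives the first bound in (c), which implies (a).
\end{proof}

Call $(\sigma,\Z)$ \emph{good} if it satisfies the hypothesis of Lemma~\ref{lem:block}, $|\Z|\le d$, and
\[
\sum_{B\in\D}\lo(B)\le n\le\sum_{B\in\D}\hi(B).
\]
A good pair yields a $\beta$-balanced $d$-partition, so our task is to find one.
Let $k$ be the highest load of a block that is not top, with $k=0$ if there is no such block.
Let $y_\sigma(B)$ be the total number of nodes in the $\sigma$-short branches of $B$, divided by $t$.
Since $\min\{|L|/t,\sigma\}\le\sigma\min\{1,4|L|/(3t)\}$ for every branch $L$, we have
\begin{align}
y_\sigma(B)+\sigma x_\sigma(B)&\le\sigma\kappa(B),\label{eq:load}\\
w(B)\le1+y_\sigma(B)+x_\sigma(B)&\le1+\sigma\kappa(B)+(1-\sigma)x_\sigma(B).\label{eq:weight}
\end{align}
In particular, $w(B)\le\kappa(B)+1$.

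\begin{lem}\label{lem:easy}
If $k\le\beta-1$, then there is a good pair.
\end{lem}

\begin{proof}
Take $\sigma=1$, and let $\Z$ consist of the top blocks of load more than $8$.
Every other block has weight at most $\beta$, so it is not stuck and has $\lo(B)=1$.
For $B\in\Z$, Lemma~\ref{lem:block} gives
\[
\lo(B)-1\le\frac{\kappa(B)}2-4\le\hi(B)-1.
\]
Here the first inequality is clear if $w(B)\le\beta$.
Otherwise $\kappa(B)>\beta-1\ge19$, so $2(\kappa(B)+1)/\beta\le\kappa(B)/2-4$.
Summing over the blocks gives $\sum\lo(B)\le\Psi\le\sum\hi(B)$.
Both sums are integers, so Lemma~\ref{lem:stop} completes the proof.
\end{proof}

Assume henceforth that $k>\beta-1$.
There are then exactly $d$ top blocks, each of load at least $k$.
Define
\[
g=k-\beta+3>2,\qquad e(B)=(\kappa(B)-k)^+,\qquad E=\sum_{B\in\D}e(B),\qquad N=|\D|+d+\frac E2.
\]
Only top blocks can have $e(B)>0$, and their total load is $dk+E$.
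Hence $\Psi=N+dk/2-5d$.
As $\Psi<n+d$, we obtain $2N/d\le2\rho+12-k$, that is,
\begin{equation}\label{eq:budget}
g+\frac{2N}{d}\le A,\qquad\text{where }A=3\Lambda-C+15\le3\Lambda.
\end{equation}
In particular, $g+E/d\le3\Lambda$, and $|\D|\le N=O(d\Lambda)$.
The next lemma shows that a block is stuck only in a narrow range of thresholds.

\begin{lem}\label{lem:stuck}
The following hold for every block $B$ and every $\sigma\in[3/4,1]$.
\begin{itemize}
\item[(a)] $w(B)\le\beta+g+e(B)$.
\item[(b)] If $B$ is $\sigma$-stuck, then $\kappa(B)\ge k-g$ and $\beta\sigma<w(B)\le\beta\sigma+g+e(B)$.
\item[(c)] If $B$ is $1$-stuck, then $(1-\sigma)x_\sigma(B)\ge(1-\sigma)\beta-g-e(B)$.
\end{itemize}
\end{lem}

\begin{proof}
We use throughout that $\kappa(B)\le\beta+g+e(B)-3$.
This immediately gives (a).

If $B$ is $\sigma$-stuck, then $w(B)>\beta\sigma$ and $y_\sigma(B)>\beta\sigma-1$.
By \eqref{eq:load}, $x_\sigma(B)<\kappa(B)-\beta+4/3$, so $\kappa(B)>\beta-3=k-g$.
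Substituting the bound on $x_\sigma(B)$ into \eqref{eq:weight} gives $w(B)\le\beta\sigma+\kappa(B)-\beta+4/3$, which proves (b).

If $B$ is $1$-stuck, then $w(B)>\beta$.
Statement (c) follows from \eqref{eq:weight}, because $1+\sigma\kappa(B)\le\sigma\beta+g+e(B)$.
\end{proof}

Call a block \emph{ordinary} if $e(B)\le4E/d$.
Fewer than $d/4$ blocks are not ordinary, and by \eqref{eq:budget}, every ordinary block satisfies
\begin{equation}\label{eq:ordinary}
g+e(B)\le12\Lambda.
\end{equation}
We distinguish two cases according to the number of ordinary blocks that are $1$-stuck.

\begin{lem}\label{lem:fewstuck}
If at most $d/(4\Lambda)$ ordinary blocks are $1$-stuck, then there is a good pair.
\end{lem}

\begin{proof}
Take $\sigma=1$, and start with $\Z$ being the set of top blocks.
Each stuck block outside $\Z$ is ordinary; swap it for an ordinary top block that is not stuck.
There are enough of these, since more than $3d/4$ top blocks are ordinary and at most $d/(4\Lambda)$ ordinary blocks are stuck in total.

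By Lemma~\ref{lem:stuck}(b) and \eqref{eq:ordinary}, each swap lowers the total load of $\Z$ by at most $12\Lambda$.
This total thus remains at least $dk+E-3d$, and
\[
\sum_B\hi(B)\ge|\D|-d+\frac{(dk+E-3d)-3d}{2}=\Psi\ge n.
\]
By Lemmas~\ref{lem:block}(a) and~\ref{lem:stuck}(a), $\sum_B\lo(B)\le(3+g)|\D|+E=O(d\Lambda^2)$.
This is at most $n$, because $n\ge d\Lambda^3/4$.
\end{proof}

\begin{lem}\label{lem:manystuck}
If more than $d/(4\Lambda)$ ordinary blocks are $1$-stuck and $C$ is a sufficiently large absolute constant, then there is a good pair.
\end{lem}

\begin{proof}
Let $i_0=\lceil24\Lambda/g\rceil$ and $i_1=i_0+\lfloor N/(d+1)\rfloor$.
For $0\le j\le i_1$, set $\sigma_j=1-jg/\beta$.
By \eqref{eq:budget} and $g>2$, each of $g$, $gi_0$, and $i_1$ is $O(\Lambda)$.
Since $\beta\ge\Lambda^3/4$, we have $\sigma_j\ge1-O(1/\Lambda)\ge3/4$.

\smallskip\noindent\textbf{Choosing the threshold.}
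The numbers $\beta\sigma_j$ are spaced $g$ apart.
By Lemma~\ref{lem:stuck}(b), a block $B$ is therefore $\sigma_j$-stuck for at most $\mu(B)=1+\lceil e(B)/g\rceil$ indices $j$.
Moreover,
\[
\sum_B\mu(B)\le|\D|+d+E/g\le N.
\]
As there are more than $N/(d+1)$ indices in $[i_0,i_1]$, one of them has at most $d$ stuck blocks.
Let $i$ be the smallest such index, and take $\sigma=\sigma_i$.
Let $\Z$ consist of the $\sigma$-stuck blocks, completed to exactly $d$ blocks by adding top blocks.
Every block in $\Z$ has load at least $k-g=\beta-3$.

\smallskip\noindent\textbf{Enough parts can be formed.}
We have $(1-\sigma)\beta=ig\ge24\Lambda$.
By Lemma~\ref{lem:stuck}(c) and \eqref{eq:ordinary}, each ordinary $1$-stuck block has $x_\sigma(B)\ge\beta/2$.
Lemma~\ref{lem:block} now gives
\[
\sum_B\hi(B)\ge\frac{d(\beta-6)}2+\frac12\sum_Bx_\sigma(B)\ge n-O(d\Lambda)+\frac{d\beta}{16\Lambda}\ge n,
\]
where the last step uses $d\beta/\Lambda=\Omega(d\Lambda^2)$.

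\smallskip\noindent\textbf{Not too many parts are forced.}
Let $J(B)$ be the set of indices $j\in[i_0,i-1]$ for which $B$ is $\sigma_j$-stuck.
Let $j(B)$ be its largest element, or $0$ if it is empty.
By Lemma~\ref{lem:stuck}(a) and (b),
\begin{equation}\label{eq:excess}
(w(B)-\beta\sigma)^+\le(i-j(B))\,g+g+e(B).
\end{equation}
Since $|J(B)|\le\mu(B)$ and all elements of $J(B)$ are less than $i$, we have $\sum_{j\in J(B)}j\le j(B)+(\mu(B)-1)i$.
By the minimality of $i$, each $j\in[i_0,i-1]$ belongs to at least $d+1$ of the sets $J(B)$.
Hence
\begin{align*}
\sum_B(i-j(B))&\le Ni-(d+1)\sum_{j=i_0}^{i-1}j\\
&\le Ni-\frac{(d+1)i^2}{2}+\frac{(d+1)(i+i_0^2)}2
\le\frac{N^2}{2(d+1)}+\frac{(d+1)(i+i_0^2)}2.
\end{align*}
Both $gi$ and $gi_0^2$ are $O(\Lambda^2)$, so summing \eqref{eq:excess} yields
\[
\sum_B(w(B)-\beta\sigma)^+\le\frac{gN^2}{2(d+1)}+O(d\Lambda^2).
\]
By \eqref{eq:budget}, $gN^2\le d^2g(A-g)^2/4\le d^2A^3/27$, since the middle expression is maximized over $g\in[0,A]$ at $g=A/3$.
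As $d^2\Lambda^3=2(d+1)n$ and $A\le3\Lambda$, it follows that
\[
\frac{gN^2}{2(d+1)}\le n\left(\frac A{3\Lambda}\right)^3\le n\left(1-\frac{C-15}{3\Lambda}\right).
\]
Finally, we use Lemma~\ref{lem:block}(a) together with $1/\sigma=1+O(1/\Lambda)$, $|\D|=O(d\Lambda)$, and $d\Lambda^2=O(n/\Lambda)$ to get
\[
\sum_B\lo(B)\le n\left(1-\frac{C-15}{3\Lambda}+O\!\left(\frac1\Lambda\right)\right).
\]
The hidden constant does not depend on $C$, so this is at most $n$ for sufficiently large $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an integer $C$ as in Lemma~\ref{lem:manystuck}, and let $\rho_0$ be large enough for all of the estimates above to hold when $\rho\ge\rho_0$.
In that case, Lemmas~\ref{lem:easy}, \ref{lem:fewstuck}, and~\ref{lem:manystuck} provide a good pair, and Lemma~\ref{lem:block} turns it into a $\beta$-balanced $d$-partition.
If $\rho<\rho_0$, then Theorems~\ref{thm:two} and~\ref{thm:simple} give a ratio of at most $2\rho+2$, and $\Lambda$ is bounded.
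Every step is constructive and takes polynomial time.
\end{proof}

\subsection{Lower Bounds}

We next show that both terms of Theorem~\ref{thm:upper} are optimal.
The construction has $d+1$ hubs for each of about $\Lambda d/(d+1)$ leg lengths, so that at each length some hub is not excluded.

\begin{thm}\label{thm:lower}
For all $1\le d\le n-1$, there are arbitrarily large trees in which every $d$-partition has ratio at least $2\rho-3\Lambda-O(1)$.
Hence $\alpha(n,d)=2\rho-3\Lambda+O(1)$.
\end{thm}

\begin{proof}
We may assume that $\rho$ is sufficiently large.
Let $\lambda=(d+1)/d$, so that $\Lambda^3=2\lambda\rho$, and set $I=\lfloor\Lambda/\lambda\rfloor$ and $h=(d+1)(I+1)$.
Let $k$ and then $Q$ be the largest integers satisfying
\begin{equation}\label{eq:params}
h+d\left(\frac k2-1\right)<n\qquad\text{and}\qquad\frac{(d+1)\,k\,I(I-1)}{2(Q+I)}>n.
\end{equation}
Then $k=2\rho-2\Lambda+O(1)$, and
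\[
Q=\frac{\lambda kI(I-1)}{2\rho}-I+O(1)=\frac{\Lambda^2}{\lambda}\big(1+O(1/\Lambda)\big).
\]
In particular, $k/Q\le\Lambda+O(1)$.
For $0\le i\le I$, let $\ell_i=\ell/(Q+i)$, where $\ell$ is chosen so that all $\ell_i$ are integers larger than $d$.
Our hub tree has $d+1$ hubs of each \emph{level} $i\in\{0,\dots,I\}$, and each hub of level $i$ has $k$ legs of $\ell_i$ nodes.

Consider a $d$-partition with smallest part size $s$ and largest part size $M$.
We claim that $M/s\ge k-k/Q-1$, which is at least $2\rho-3\Lambda-O(1)$.
By Lemma~\ref{lem:legs}, if a hub is not excluded, then its part contains all non-excluded nodes of each of its legs that contains no tip.

\begin{itemize}
\item \textbf{Case 1: $s>\ell_0$.}
There are no tips.
Let $r\le d$ be the number of excluded hubs.
At most $h-r$ parts contain a hub.
Every other part meets at least two legs, all attached to excluded hubs and met by no other part.
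Thus $n\le h-r+rk/2\le h+d(k/2-1)$, contradicting \eqref{eq:params}.

\item \textbf{Case 2: $\ell_i<s\le\ell_{i-1}$ for some $i\in\{1,\dots,I\}$.}
Some hub of level $i$ is not excluded, and none of its legs can contain a tip.
Hence
\[
\frac Ms\ge\frac{k\ell_i-d}{\ell_{i-1}}\ge k\left(1-\frac1Q\right)-1.
\]

\item \textbf{Case 3: $s\le\ell_I$.}
Suppose that $M<(k-1)s$.
Consider a non-excluded hub of level $i$, and let $z$ of its legs contain a tip.
Then $(k-z)\ell_i\le M+d<k\ell_I$, so $z>k(I-i)/(Q+I)$.
This bound is largest at level $0$, and at most $d$ hubs are excluded.
The number of tips is therefore at least
\[
(d+1)\sum_{i=1}^I\frac{k(I-i)}{Q+I}=\frac{(d+1)\,k\,I(I-1)}{2(Q+I)}>n,
\]
a contradiction. Hence $M/s\ge k-1$.
\end{itemize}
This proves the claim, and the formula for $\alpha(n,d)$ follows together with Theorem~\ref{thm:upper}.
\end{proof}

The next bound, due to \citet{CaragiannisMiSh22}, shows that Theorem~\ref{thm:simple} is optimal as $m\to\infty$ whenever $(n-1)/2\le d\le n-2$.
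We give a short proof in Appendix~\ref{app:three}, where we also show that the additive $1$ in Theorem~\ref{thm:simple} cannot be removed.

\begin{prop}\label{prop:three}
For $1\le d\le n-2$ and $\epsilon>0$, there are arbitrarily large trees with no $(3-\epsilon)$-balanced $d$-partition.
\end{prop}

\section{Beyond \texorpdfstring{$n-1$}{n-1} Exclusions}\label{sec:more}

By Proposition~\ref{prop:spider}, any fixed ratio below $2$ requires charity that grows with $m$.
\citet{CaragiannisMiSh22} observed that additional charity can be spent on trimming the largest parts.
Starting from Theorem~\ref{thm:two}, this idea gives the exact rate.

\begin{thm}\label{thm:more}
Let $\alpha\in[1,2]$ and $\delta=(2-\alpha)\frac{n-1}{2n-1}$.
One can compute in polynomial time an $\alpha$-balanced $d$-partition with $d\le\delta m+2(n-1)$.
There are arbitrarily large trees in which every $\alpha$-balanced $d$-partition has $d\ge\delta m$.
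\end{thm}

\begin{proof}
The second claim follows from Proposition~\ref{prop:spider}, where $m=(2n-1)\ell+1$.
For the first, we may assume that $\alpha<2$.
Take the partition of Theorem~\ref{thm:two}, and let $s$ be its smallest part size.
Let $b\le n-1$ be the number of parts with more than $\alpha s$ nodes, and let $W=\sum_i(|V_i|-\alpha s)^+$.
Then $W\le(2-\alpha)sb\le(2-\alpha)s(n-1)$, so
\[
m\ge ns+(\alpha-1)sb+W\ge W\left(\frac{n}{(2-\alpha)(n-1)}+\frac{\alpha-1}{2-\alpha}+1\right)=\frac W\delta.
\]
Exclude nodes from each of these $b$ parts until $\lfloor\alpha s\rfloor$ remain.
The partition stays connected, because excluded nodes serve as connectors.
It is now $\alpha$-balanced, and at most $W+b\le\delta m+n-1$ further nodes have been excluded.
\end{proof}

\section{Conclusion and Future Work}

We have determined how balanced a connected partition can be made with a given amount of charity.
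With $n-1$ exclusions the optimal ratio is exactly $2$, and with fewer it is $2n/d$ minus an explicit term of order $(n/d)^{1/3}$, up to an additive constant.
Ratios below $2$ require giving up a constant fraction of the graph, which we identified exactly.

Several questions remain.
The exact value of $\alpha(n,d)$ for general $d<n-1$ is open, even for a single exclusion.
It would also be interesting to allow node weights, where the guarantees must be relaxed to account for heavy nodes.
Finally, when agents value the nodes differently, one may ask how much envy is unavoidable with $n-1$ exclusions.

\appendix

\section{Tightness of Theorem~\ref{thm:simple}}\label{app:three}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Take a hub tree with $n-1$ hubs, in which the two end hubs have three legs each and the others have two.
There are $2n$ legs, and each has $\ell>d$ nodes.
Fix a $d$-partition.
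By Lemma~\ref{lem:legs}, in each leg containing no tip, all non-excluded nodes belong to one part; we say that this part \emph{owns} the leg.

If there are $j\ge1$ tips, then the other $n-j$ parts own at least $2n-j$ legs, so one of them owns at least three.
The ratio is then at least $(3\ell-d)/\ell$.
If there are no tips and the parts do not all own exactly two legs, then one owns at most one and another owns at least three.
The ratio is then at least $(3\ell-d)/(\ell+n)$.
Both bounds tend to $3$ as $\ell\to\infty$.

It remains to rule out that every part owns exactly two legs.
Some hub is not excluded, and its part owns all of its legs.
This hub is therefore not an end hub, and its part owns no further leg.
No other part can own legs on both sides of this hub.
But each side has an odd number of legs, a contradiction.
\end{proof}

Finally, let $n=7$ and $d=3$, so that $q=2$.
Take five stars with three leaves each, and join their centers and one additional node $v$ to a new node $u$.
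We show that this tree with $22$ nodes has no $3$-partition with ratio below $4$.

Suppose first that all parts have at least two nodes.
If $u$ is not excluded, then every part not containing $u$ lies within a star, and each star contains at most one such part.
If $u$ and $r\le2$ of the star centers are excluded, then there are at most $(5-r)+\lfloor(3r+1)/2\rfloor$ parts.
Either way there are at most six parts, which is impossible.

Hence the smallest part is a singleton, and a ratio below $4$ would force all parts to have at most three nodes.
At least two stars contain no excluded node, and each of them must then contain a singleton part.
The parts thus cover at most $2+5\cdot3=17$ nodes, whereas at least $19$ nodes are not excluded.
Together with Theorem~\ref{thm:simple}, this shows that $\alpha(7,3)=4$.

\end{document}
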